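\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\itt}{\int_0^t}
\newcommand{\fhi}{\varphi}
\newcommand{\epsi}{\varepsilon}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\LDH}{L^2(0,T;H)}
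\newcommand{\LDV}{L^2(0,T;V)}
\newcommand{\LIH}{L^\infty(0,T;H)}
\newcommand{\LIV}{L^\infty(0,T;V)}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}~~}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{On a Hardy-type inequality for the Cahn-Hilliard-Brinkman model
with chemotaxis and nonlinear sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Cahn-Hilliard-Brinkman system with logarithmic potential, coupled to a
Keller-Segel type equation whose sensitivity grows like $\sigma^{2-p}$. We give a short
proof of Schimperna's theorem on the existence of weak solutions and on their convergence
to a Darcy flow. Since the concentration $\sigma$ is nonnegative and the order parameter
$\fhi$ lies in $(-1,1)$, one integration by parts yields a Hardy-type inequality with weight
$|\nabla\fhi|^2$. This inequality replaces the interpolation and bootstrap arguments of the
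original proof, and it extends the three-dimensional result from $p>12/11$ to all $p>1$.
We recover every assertion of the original theorem, except for one time-summability
exponent in a small range of the parameters. In that range we show by an example that the
original exponent is too large and that ours is optimal.
\end{abstract}

\noindent{\bf Key words:}~~Cahn-Hilliard, chemotaxis, singular potential,
nonlinear sensitivity, Hardy inequality.

\vspace{2mm}

\noindent{\bf AMS (MOS) subject classification:}~~35D30, 35K35, 35Q92, 92C17.

\section{Introduction}

Let $\Omega\subset\RR^d$, $d\in\{2,3\}$, be a smooth bounded domain, and let $T>0$.
In $Q:=\Omega\times(0,T)$ we study the system
\begin{align}
 \label{CH1} & \fhi_t+\vu\cdot\nabla\fhi-\Delta\mu=h(\sigma,\fhi)-\ell\fhi,\\
 \label{CH2} & \mu=-\Delta\fhi+f(\fhi)-\chi\sigma,\\
 \label{nutr} & \sigma_t+\vu\cdot\nabla\sigma-\Delta\sigma
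     +\chi\dive(\alpha(\sigma)\nabla\fhi)=b(\sigma,\fhi),\\
 \label{brink} & -\epsi\dive(D\vu)+\vu=\nabla\pi+\mu\nabla\fhi-\chi\fhi\nabla\sigma,
   \qquad \dive\vu=0,
\end{align}
with no-flux conditions for $\fhi,\mu,\sigma$ and complete slip conditions for $\vu$.
Here $\chi$ and $\ell$ are positive constants, $D\vu$ is the symmetric gradient, $f$ is the
derivative of the Flory-Huggins potential, and the sensitivity is
\begin{equation}\label{alpha}
 \alpha(s)=\frac{s}{1+s^{p-1}},\qquad s\ge0,\quad p\in(1,2].
\end{equation}
In tumor growth models, $\fhi$ distinguishes tumor from healthy tissue, $\mu$ is its chemical
potential and $\sigma$ is the concentration of a nutrient. The velocity $\vu$ obeys
Brinkman's law if $\epsi>0$ and Darcy's law if $\epsi=0$.

The coupling with linear sensitivity $\alpha(s)=s$ was analyzed by Rocca, Schimperna and
Signori \cite{RSS}, who needed a logistic source; see \cite{AS,GHW,SS} for later developments.
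Sublinear sensitivities are a familiar way of preventing blow-up in the Keller-Segel model
\cite{HW}. Schimperna \cite{S} introduced system \eqref{CH1}-\eqref{alpha} and showed that it
needs no logistic source. His main result \cite[Theorem 2.3]{S} states that, for $d=3$, weak
solutions exist if $p>12/11$ and $\sigma_0\in L^q(\Omega)$ with $q\in[p,2]$, and that the Darcy
limit can be taken if $q>6/5$. Recently, Lasarzik, Rocca and Schimperna \cite{LRS} treated the
linear sensitivity without logistic source and without velocity. They use a weaker notion of
solution, and they take the case $p=2$ of \cite{S} as their approximation. We are not aware
of another proof of the theorem of \cite{S}.

The difficulty is that the energy controls the flux $\nabla\sigma-\chi\alpha(\sigma)\nabla\fhi$
but not its two summands. In \cite{S} these are separated by coupled interpolation estimates
for $\Delta\fhi$ and $\sigma$, with several cases and a bootstrap in $q$. Those estimates need
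a uniform $L^\infty$-bound for the approximations of $\fhi$, which is obtained from a
sixth-order regularization and a specially designed potential. Our proof has the following
features.
\begin{itemize}
\item We multiply \eqref{CH2} by $(1-\fhi)v^2$. The term containing $\sigma$ has a good sign,
and the factor $1-\fhi$ cancels the singularity of $f$ at $1$. The result is
\begin{equation}\label{hardy}
 \io v^2|\nabla\fhi|^2\le c\|\nabla v\|_{L^2}^2+c\big(1+\|\mu\|_{H^1}^2\big)\|v\|_{L^2}^2
 \qquad\text{for all }v\in H^1(\Omega),
\end{equation}
with $c$ independent of $\sigma$. We then take for $v$ a power of $1+\sigma$. As $\alpha$ is
sublinear, the chemotactic term is of lower order for every $p>1$ and every $q$.
\item The estimates are proved for weak solutions with the true singular potential. Hence it
is enough to approximate $\alpha$ by bounded functions, for which a plain Galerkin scheme
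works. For the same reason, the Darcy limit holds for arbitrary families of weak solutions.
\item We obtain $\fhi\in L^{P_*}(0,T;H^2(\Omega))$, with $P_*=\min\{2/(2-q),4\}$. This implies
the corresponding assertion of \cite{S}, except when $4/3<q<3/2$ and $p$ is close to $q$.
There the assertion of \cite{S} is false; see Remark~\ref{rem:comp}.
\end{itemize}

The computation behind \eqref{hardy} is the classical Caccioppoli argument, by which a positive
supersolution produces a Hardy inequality (cf.\ \cite{Mo1}). Weights depending on a bounded
signal are also used in chemotaxis-consumption models \cite{Tao}. What seems to be new is the
use of this argument for \eqref{CH2}. The remaining test functions in the estimates are
standard and essentially those of \cite{S}.

Section~\ref{sec:main} contains the statements. In Section~\ref{sec:energy} we prove
\eqref{hardy} and the energy estimate, and in Section~\ref{sec:entropy} the remaining bounds.
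Sections~\ref{sec:lim} and~\ref{sec:appro} deal with the limit and with the approximate
solutions, and they complete the proof. Section~\ref{sec:opt}, which that proof does not use,
shows the optimality of $P_*$.

\section{Assumptions and main results}\label{sec:main}

We write $H=L^2(\Omega)$ and $V=H^1(\Omega)$, also for vector fields. The scalar product and
norm of $H$ are $(\cdot,\cdot)$ and $\|\cdot\|$, the norm of $L^r(\Omega)$ is $\|\cdot\|_r$,
the exponent conjugate to $r$ is $r'$, and $z_\Omega$ is the mean of $z$. With $\bn$ the outer
normal, we set
\[
 H^2_{\bn}=\{z\in H^2(\Omega):\partial_{\bn}z=0\},\qquad
 \bV=\{\bxi\in V:\dive\bxi=0,\ \bxi\cdot\bn=0\}.
\]
The potential is $F(r)=\hb(r)-\lambda r^2/2$, where $\lambda\ge0$ and
\[
 \hb(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r),\qquad |r|\le1.
\]
We put $\beta=\hb'$ and $f=F'$. We assume that $h$ and $b$ are continuous on
$[0,\infty)\times\RR$ and that, for some constants $h_0,b_0,b_\infty>0$,
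\begin{gather}
 \label{hp:hb} |h(s,r)|\le h_0<\ell,\qquad -b_0s\le b(s,r)\le b_\infty(1+s),\\
 \label{hp:fhi0} \fhi_0\in V,\qquad |\fhi_0|\le1\ \text{a.e.},\qquad |(\fhi_0)_\Omega|<1,\\
 \label{hp:sigma0} 1<p\le q\le2,\qquad\sigma_0\in L^q(\Omega),\qquad
   \sigma_0>0\ \text{a.e.},\qquad\ln\sigma_0\in L^1(\Omega).
\end{gather}
These are the hypotheses of \cite{S}, without the condition $p>12/11$ and without the
conditions on the derivatives of $h$ and $b$. Throughout the paper,
\[
 w:=1+\sigma,\qquad \bJ:=\nabla\sigma-\chi\alpha(\sigma)\nabla\fhi,\qquad
 q^*:=\frac{3q}{3-q},\qquad P_*:=\frac{2}{\max\{2-q,1/2\}},
\]
and $h,b$ stand for $h(\sigma,\fhi),b(\sigma,\fhi)$.

\begin{definition}\label{def:weak}
For $\epsi>0$, a \emph{weak solution} is a quadruple $(\fhi,\mu,\sigma,\vu)$ with
\begin{align*}
 & \fhi\in H^1(0,T;V')\cap\LIV\cap L^2(0,T;H^2_{\bn}),\qquad |\fhi|<1\ \text{a.e.},
   \qquad\fhi(0)=\fhi_0,\\
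 & \sigma\in C_{\rm w}([0,T];L^q(\Omega)),\qquad\sigma\ge0,\qquad w^{q/2}\in\LIH\cap\LDV,\\
 & \mu\in\LDV,\qquad\vu\in L^2(0,T;\bV),
\end{align*}
such that \eqref{CH2} holds a.e.\ in $Q$ and
\begin{align}
 \label{CHw} & \langle\fhi_t,\xi\rangle+(\nabla\mu-\fhi\vu,\nabla\xi)=(h-\ell\fhi,\xi)
     &&\forall\,\xi\in V,\\
 \label{Bw} & \epsi(D\vu,D\bxi)+(\vu,\bxi)=\io(\chi\sigma\nabla\fhi-\fhi\nabla\mu)\cdot\bxi
     &&\forall\,\bxi\in\bV,\\
 \label{Nw} & \io(\sigma(t)-\sigma_0)\eta+\itt\!\!\io(\bJ-\sigma\vu)\cdot\nabla\eta
     =\itt\!\!\io b\eta &&\forall\,\eta\in C^1(\overline\Omega).
\end{align}
The first two relations are required for a.e.\ $t$ and the third for every $t$. For $\epsi=0$
the definition is the same, except that $\vu(t)$ lies in the closure of $\bV$ in $H$.
\end{definition}

The solutions considered in \cite{S} belong to this class. H\"older's inequality gives
\begin{equation}\label{holder}
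 \|w^{1-q/2}z\|_q\le\|w\|_q^{1-q/2}\|z\|.
\end{equation}
Since $\nabla\sigma=\frac2qw^{1-q/2}\nabla w^{q/2}$, a weak solution has
$\sigma\in L^2(0,T;W^{1,q}(\Omega))\subset L^2(0,T;L^{q^*}(\Omega))$. As $q^*>3/2$, all the
integrals above make sense.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$ and assume \eqref{alpha} and \eqref{hp:hb}-\eqref{hp:sigma0}.

{\rm(a)} For every $\epsi>0$ there is a weak solution such that
\begin{align}
 \label{reg1} & \fhi\in L^{P_*}(0,T;H^2(\Omega))\cap L^2(0,T;W^{2,q^*}(\Omega)),
    \qquad f(\fhi)\in L^2(0,T;L^{q^*}(\Omega)),\\
 \label{reg2} & \sigma\in W^{1,4/3}(0,T;W^{1,q'}(\Omega)')\cap L^2(0,T;W^{1,q}(\Omega)),\\
 \label{reg3} & \sigma>0\ \text{a.e.},\qquad\ln\sigma\in\LDV,\qquad\sigma^{q/2}\in\LIH\cap\LDV,\\
 \label{reg4} & \bH:=\alpha(\sigma)^{-1/2}\bJ\in\LDH.
\end{align}
Moreover, for a.e.\ $t$ and every $\eta\in W^{1,q'}(\Omega)$,
\begin{equation}\label{Nd}
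 \langle\sigma_t,\eta\rangle+\io(\bJ-\sigma\vu)\cdot\nabla\eta=\io b\eta.
\end{equation}

{\rm(b)} Let $q>6/5$ and $Z:=10q/(5q+6)>1$. For each $\epsi\in(0,1)$, let
$(\fhi_\epsi,\mu_\epsi,\sigma_\epsi,\vu_\epsi)$ be any weak solution. Then, along a sequence
$\epsi\searrow0$, we have, weakly or weakly star,
\begin{align*}
 &\fhi_\epsi\to\fhi\ \text{ in }H^1(0,T;V')\cap\LIV\cap L^{P_*}(0,T;H^2(\Omega))
     \cap L^2(0,T;W^{2,q^*}(\Omega)),\\
 &\sigma_\epsi\to\sigma\ \text{ in }W^{1,Z}(0,T;W^{1,Z'}(\Omega)')\cap L^\infty(0,T;L^q(\Omega))
     \cap L^2(0,T;W^{1,q}(\Omega)),\\
 &\mu_\epsi\to\mu\ \text{ in }\LDV,\qquad\vu_\epsi\to\vu\ \text{ in }\LDH.
\end{align*}
The limit is a weak solution for $\epsi=0$. It satisfies \eqref{reg1}, \eqref{reg3},
\eqref{reg4}, and \eqref{Nd} for every $\eta\in W^{1,Z'}(\Omega)$.
\end{theorem}

The two-dimensional result \cite[Theorem 2.1]{S} follows at no extra cost.

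\begin{corollary}\label{cor:2d}
Let $d=2$ and $q=2$. Then in {\rm(a)} one may replace $q^*$ by any finite exponent. Moreover,
for every $R>2$, we have $\sigma\in H^1(0,T;W^{1,R}(\Omega)')$. In {\rm(b)} one may take $Z=4/3$.
\end{corollary}

\begin{proposition}\label{prop:opt}
Let $d=3$, $[0,1]^3\subset\Omega$, $6/5\le q<3/2$, $1<p\le q$ and $P>P_*$. Take $\lambda=0$,
$h=b=0$ and $\fhi_0=0$. There is $\sigma_0\in L^q(\Omega)$, with $\sigma_0\ge1$, such that no
weak solution with $\epsi>0$ satisfies $\fhi\in L^P(0,T;H^2(\Omega))$.
\end{proposition}

\begin{remark}\label{rem:comp}
We compare Theorem~\ref{thm:main} with \cite[Theorem 2.3]{S}. The field $\bH$ is the one
written there as $\alpha^{1/2}(\sigma)\nabla(\gamma(\sigma)-\chi\fhi)$, with $\gamma'=1/\alpha$,
and $F(\fhi)$ is bounded because $|\fhi|<1$. In \cite{S} the spaces $W^{1,q}$ and $W^{1,q'}$
are replaced by $W^{1,S}$ and $W^{1,R}$ with $S\le p\le q$ and $R\ge p'\ge q'$, which gives
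weaker statements. The only other difference is that $P_*$ is replaced by
\[
 P_0=\min\Big\{\frac{18q-6p}{12-5p},4\Big\}\le\min\Big\{\frac{12q}{12-5q},4\Big\}.
\]
For $q<2$, the inequality $12q/(12-5q)\le2/(2-q)$ is equivalent to $(3q-4)(2q-3)\ge0$.
Hence $P_0\le P_*$, unless $4/3<q<3/2$.

In that interval one has $P_0>P_*$ for $p$ close to $q$. For instance, $p=q=7/5$ gives
$P_0=84/25$ and $P_*=10/3$. Whenever $P_0>P_*$, Proposition~\ref{prop:opt} shows that the
assertion $\fhi\in L^{P_0}(0,T;H^2(\Omega))$ is false. (The interpolation in
\cite[Section 4.2]{S} is derived for $p\le4/3$, but its outcome is used up to $p=3/2$.)
Thus Theorem~\ref{thm:main} contains \cite[Theorem 2.3]{S} for every pair $(p,q)$ for which the
latter is true. For the other pairs it gives the same statement with the optimal exponent in
place of $P_0$.
\end{remark}

Besides the inequalities of Sobolev, Poincar\'e, Korn and Gr\"onwall, and elementary properties
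of the heat semigroup and of Yosida approximations, the proof uses two classical results.
First, if $z\in H^2_{\bn}$ and $\Delta z\in L^r(\Omega)$, $1<r<\infty$, then
$\|z\|_{W^{2,r}}\le c(\|\Delta z\|_r+\|z\|_r)$, see \cite{ADN}. Second, if the Banach space $X$
embeds compactly in $B$ and $B$ embeds continuously in $Y$, then bounded subsets of
$L^2(0,T;X)\cap W^{1,1}(0,T;Y)$ are relatively compact in $L^2(0,T;B)$ (the Aubin-Lions lemma
\cite{Si}).

\section{Mass balance and energy estimate}\label{sec:energy}

We begin with the inequality on which the proof rests. Here and later we integrate by parts by
means of the identities
\begin{equation}\label{parts}
 \io\nabla z\cdot\nabla\fhi=-\io z\Delta\fhi,\qquad\io\bxi\cdot\nabla z=0.
\end{equation}
By density, they hold for $z\in W^{1,6/5}(\Omega)\subset H$, $\fhi\in H^2_{\bn}$ and $\bxi\in\bV$.

\begin{lemma}\label{lem:hardy}
Let $\fhi\in H^2_{\bn}$, $\mu\in V$ and $\sigma\ge0$ satisfy $|\fhi|<1$ and \eqref{CH2} a.e.\
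in $\Omega$. Then \eqref{hardy} holds, with $c$ depending only on $\Omega$ and $\lambda$.
\end{lemma}

\begin{proof}
The function $(1-r)f(r)$ is bounded from above on $(-1,1)$. Multiplying \eqref{CH2} by
$1-\fhi\in(0,2)$, we therefore get
\begin{equation}\label{point}
 (1-\fhi)\Delta\fhi+\chi(1-\fhi)\sigma\le c+2|\mu|.
\end{equation}
We drop the nonnegative term containing $\sigma$, multiply by $v^2$ and integrate by parts:
\begin{align*}
 \|v\nabla\fhi\|^2&\le2\io(1-\fhi)v\nabla v\cdot\nabla\fhi+\io(c+2|\mu|)v^2\\
 &\le\tfrac12\|v\nabla\fhi\|^2+8\|\nabla v\|^2+c\|v\|^2+2\|\mu\|_4\|v\|_4\|v\|.
\end{align*}
The embedding $V\subset L^4(\Omega)$ and Young's inequality conclude the proof.
\end{proof}

In the rest of this section and in the next one, $(\fhi,\mu,\sigma,\vu)$ is a weak solution
with $\epsi>0$ such that
\begin{equation}\label{extra}
 \sigma\in L^2(0,T;W^{1,6/5}(\Omega))\subset L^2(Q).
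\end{equation}
This is automatic if $q\ge6/5$, and it holds for our approximate solutions. In place of
\eqref{alpha} we only assume that
\begin{equation}\label{alpha2}
 \alpha\ \text{is $1$-Lipschitz},\qquad0\le\alpha(s)\le\min\{s,(1+s)^{2-p}\}.
\end{equation}
The constants $c$ do not depend on the solution, on $\epsi$ or on $\alpha$. They depend on
$\sigma_0$ only through upper bounds for $\|\sigma_0\|_q$ and $\|\ln\sigma_0\|_1$.

\head{Balance of mass.}
We take $\eta=1$ in \eqref{Nw} and apply Gr\"onwall's lemma. We also take $\xi=1$ in
\eqref{CHw}, which gives $\fhi_\Omega'+\ell\fhi_\Omega=h_\Omega$. Thus
\begin{equation}\label{mass}
 \|w(t)\|_1\le c,\qquad|\fhi_\Omega(t)|\le\max\{|(\fhi_0)_\Omega|,h_0/\ell\}=:1-2\omega<1.
\end{equation}
Distinguishing the cases $|r|\ge1-\omega$ and $|r|<1-\omega$, we obtain the usual inequality
(cf.\ \cite{MZ})
\begin{equation}\label{MZ}
 \beta(r)(r-\fhi_\Omega)\ge\omega|\beta(r)|-c.
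\end{equation}
Testing \eqref{CH2} by $\fhi-\fhi_\Omega$ now gives $\|\beta(\fhi)\|_1\le c(1+\|\nabla\mu\|)$.
Integrating \eqref{CH2} over $\Omega$, we find the same bound for $|\mu_\Omega|$, and so
\begin{equation}\label{muV}
 \|\mu\|_V\le c(1+\|\nabla\mu\|).
\end{equation}

\head{Two integral inequalities.}
The next lemma justifies testing the equations by $\Phi'(\sigma)$, $\mu$ and $\fhi$. The devices
in its proof are familiar from the theory of parabolic equations with $L^1$ data \cite{BM} and
from \cite{AL}. We set
\[
 \calE:=\tfrac12\|\nabla\fhi\|^2+\io F(\fhi)-\chi\io\sigma\fhi .
\]

\begin{lemma}\label{lem:ineq}
Let $\Phi\in C^2([0,\infty))$ satisfy $0\le\Phi''(s)\le C(1+s)^{q-2}$ for some $C$. Then, for
a.e.\ $t$,
\begin{align}
 \nonumber
 &\io\Phi(\sigma(t))+\frac12\itt\!\!\io\Phi''(\sigma)|\nabla\sigma|^2\\
 \label{Phi}
 &\qquad\le\io\Phi(\sigma_0)+\itt\!\!\io\Big(\frac{\chi^2}2\Phi''(\sigma)\alpha(\sigma)^2
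   |\nabla\fhi|^2+b\,\Phi'(\sigma)\Big),\\
 \nonumber
 &\calE(t)+\itt\big(\|\nabla\mu\|^2+\epsi\|D\vu\|^2+\|\vu\|^2\big)\\
 \label{En}
 &\qquad\le\calE(0)+\itt\!\!\io\big(\chi\bJ\cdot\nabla\fhi+(h-\ell\fhi)\mu-\chi b\fhi\big).
\end{align}
\end{lemma}

\begin{proof}
The fields $\vu$ and $\nabla\fhi$ belong to $L^2(0,T;L^6(\Omega))$. By \eqref{extra} and
\eqref{parts}, relation \eqref{Nw} is therefore the weak form of the Neumann problem for
\begin{equation}\label{heat}
 \sigma_t-\Delta\sigma=g:=b-\vu\cdot\nabla\sigma-\chi\nabla\alpha(\sigma)\cdot\nabla\fhi
   -\chi\alpha(\sigma)\Delta\fhi\in L^1(Q).
\end{equation}

\emph{Proof of \eqref{Phi}.} We have $w^q|\nabla\fhi|^2\in L^1(Q)$ by Lemma~\ref{lem:hardy}.
Cutting off $\Phi''$ and using dominated convergence, we may thus assume that $\Phi$ is convex
on $\RR$ with $\Phi''\in C_c(\RR)$. The rest of the argument does not use the sign of $\sigma$.

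Let $\sigma^\delta=e^{\delta\Delta}\sigma$ and $g^\delta=e^{\delta\Delta}g$, where
$e^{\delta\Delta}$ is the Neumann heat semigroup. These functions are smooth in space and
satisfy $\sigma^\delta_t-\Delta\sigma^\delta=g^\delta$. We test this equation by
$\Phi'(\sigma^\delta)$ and let $\delta\searrow0$. Then $g^\delta\to g$ in $L^1(Q)$,
$\sigma^\delta(t)\to\sigma(t)$ in $L^1(\Omega)$ for every $t$, and $\Phi'$ is bounded. Moreover,
$\Phi''(\sigma^\delta)|\nabla\sigma^\delta|^2=|\nabla\Theta(\sigma^\delta)|^2$, where
$\Theta'=\sqrt{\Phi''}$. Lower semicontinuity gives
\[
 \io\Phi(\sigma(t))+\itt\!\!\io\Phi''(\sigma)|\nabla\sigma|^2
 \le\io\Phi(\sigma_0)+\itt\!\!\io g\,\Phi'(\sigma).
\]
Using \eqref{parts} with $z=\Phi(\sigma)$ and $z=\Phi'(\sigma)\alpha(\sigma)$, we find
\[
 \io g\,\Phi'(\sigma)=\io b\,\Phi'(\sigma)
   +\chi\io\Phi''(\sigma)\alpha(\sigma)\nabla\sigma\cdot\nabla\fhi .
\]
Young's inequality yields \eqref{Phi}.

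\emph{Proof of \eqref{En}.} Extend $\fhi$ by $\fhi_0$ for negative times. The functional
$\Psi(z)=\frac12\|\nabla z\|^2+\io\hb(z)$ is convex. So \eqref{CH2} gives, for $s>0$ and
a.e.\ $\tau$,
\[
 \Psi(\fhi(\tau))-\Psi(\fhi(\tau-s))
 \le\big((\mu+\lambda\fhi+\chi\sigma)(\tau),\fhi(\tau)-\fhi(\tau-s)\big).
\]
We integrate over $\tau\in(0,t)$, divide by $s$, and let $s\searrow0$. For a.e.\ $t$, the
left-hand side tends to $\Psi(\fhi(t))-\Psi(\fhi_0)$. The contribution of $\mu+\lambda\fhi$
tends to $\itt\langle\fhi_t,\mu+\lambda\fhi\rangle$. The contribution of $\sigma$ is $\chi$ times
\[
 \frac1s\int_{t-s}^t(\sigma,\fhi)-\frac1s\int_0^s(\sigma,\fhi_0)
 -\int_0^{t-s}\!\!\io\frac{\sigma(\tau+s)-\sigma(\tau)}s\,\fhi(\tau).
\]
By \eqref{heat}, the last integral equals $\int_0^{t-s}\!\io(\sigma_s\Delta\fhi+g_s\fhi)$, where
$\sigma_s$ and $g_s$ are the averages of $\sigma$ and $g$ over $(\tau,\tau+s)$. These averages
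converge in $L^2$ and $L^1$ respectively, while $\Delta\fhi\in L^2(Q)$ and $|\fhi|<1$. Hence
\[
 \calE(t)-\calE(0)\le\itt\langle\fhi_t,\mu\rangle-\chi\itt\!\!\io(\sigma\Delta\fhi+g\fhi).
\]
By \eqref{parts}, $\io(\sigma\Delta\fhi+g\fhi)=\io(\sigma\vu-\bJ)\cdot\nabla\fhi+\io b\fhi$.
We now take $\xi=\mu$ in \eqref{CHw} and $\bxi=\vu$ in \eqref{Bw}. The transport terms cancel,
and \eqref{En} follows.
\end{proof}

\head{Energy estimate.}
For $r\in\{p,q\}$, we choose $\Phi(s)=(1+s)^r$ in \eqref{Phi}. With $\kappa_r:=2(r-1)/r>0$,
we get
\begin{equation}\label{power}
 \io w^r(t)+\kappa_r\itt\|\nabla w^{r/2}\|^2
 \le c+c\itt\!\!\io\big(w^{r+2-2p}|\nabla\fhi|^2+w^r\big).
\end{equation}
We add the case $r=p$ to \eqref{En}. By \eqref{mass}, the quantities
$\calE-\frac12\|\nabla\fhi\|^2$ and $\io b\fhi$ are bounded. By \eqref{muV},
$(h-\ell\fhi,\mu)\le c+\frac12\|\nabla\mu\|^2$. Finally,
\[
 \chi\bJ\cdot\nabla\fhi\le\chi\nabla\sigma\cdot\nabla\fhi
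 \le\frac{\kappa_p}2|\nabla w^{p/2}|^2+cw^{2-p}|\nabla\fhi|^2 .
\]
Therefore
\begin{align*}
 &\frac12\|\nabla\fhi(t)\|^2+\io w^p(t)
 +\itt\Big(\frac12\|\nabla\mu\|^2+\frac{\kappa_p}2\|\nabla w^{p/2}\|^2
   +\epsi\|D\vu\|^2+\|\vu\|^2\Big)\\
 &\qquad\le c+c\itt\!\!\io\big(w^{2-p}|\nabla\fhi|^2+w^p\big).
\end{align*}
Since $p>1$, we have $w^{2-p}\le\delta w+c_\delta$ for every $\delta>0$. We apply \eqref{hardy}
to $v=w^{1/2}$, for which $\|v\|\le c$ and $|\nabla v|\le|\nabla w^{p/2}|$. Together with
\eqref{muV}, this gives
\[
 \io w^{2-p}|\nabla\fhi|^2
 \le c\delta\big(1+\|\nabla w^{p/2}\|^2+\|\nabla\mu\|^2\big)+c_\delta\|\nabla\fhi\|^2 .
\]
We fix $\delta$ small, absorb the two gradient terms, and apply Gr\"onwall's lemma:
\begin{equation}\label{st1}
 \|\fhi\|_{\LIV}+\|\mu\|_{\LDV}+\|\vu\|_{\LDH}+\epsi^{1/2}\|D\vu\|_{\LDH}\le c.
\end{equation}

\section{Entropy-type estimates}\label{sec:entropy}

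\head{Estimates for the concentration.}
From now on $v:=w^{q/2}$. We use \eqref{power} with $r=q$, the inequality
$w^{q+2-2p}\le\delta v^2+c_\delta$, and then \eqref{hardy} and \eqref{st1}. For small $\delta$,
\[
 \|v(t)\|^2+\frac{\kappa_q}2\itt\|\nabla v\|^2\le c+c\itt\big(1+\|\mu\|_V^2\big)\|v\|^2 .
\]
Gr\"onwall's lemma, followed by \eqref{hardy} once more, gives
\begin{equation}\label{st2}
 \|v\|_{\LIH}\le c,\qquad\|\nabla v\|+\|v\nabla\fhi\|\le cY,\qquad\|Y\|_{L^2(0,T)}\le c,
\end{equation}
where $Y:=1+\|\nabla v\|+\|\mu\|_V$. Since $\alpha(\sigma)\le w^{1-q/2}v$, inequality
\eqref{holder} now bounds the two summands of $\bJ$ separately:
\begin{equation}\label{st3}
 \|\sigma\|_{L^2(0,T;W^{1,q}(\Omega))}+\|\alpha(\sigma)\nabla\fhi\|_{L^2(0,T;L^q(\Omega))}\le c.
\end{equation}

Next, we take $\Phi(s)=-\ln(\delta+s)$ in \eqref{Phi}, with $\delta\in(0,1)$. Then
$\Phi''\alpha^2\le1$ and $b\,\Phi'\le b_0$, so the right-hand side is bounded uniformly in
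$\delta$. We use $|\ln y|\le2y-\ln y$ and \eqref{mass}, and let $\delta\searrow0$. We obtain
$\sigma>0$ a.e.\ and
\begin{equation}\label{st4}
 \|\ln\sigma\|_{L^\infty(0,T;L^1(\Omega))}+\|\ln\sigma\|_{\LDV}\le c.
\end{equation}

\head{Estimates for the order parameter.}
Set $G:=\mu+\lambda\fhi+\chi\sigma=-\Delta\fhi+\beta(\fhi)$, and let $\beta_k$ be the truncation
of $\beta$ at the levels $\pm k$. For every continuous nondecreasing $\vartheta$ on $[-1,1]$ we
have $(\vartheta(\fhi),\Delta\fhi)\le0$, as one sees by approximating $\vartheta$ with smooth
functions. Testing the identity for $G$ by $|\beta_k(\fhi)|^{r-1}\sign\fhi$ and letting
$k\nearrow\infty$, we deduce
\begin{equation}\label{ell}
 \|\beta(\fhi)\|_r\le\|G\|_r\quad(1<r<\infty),\qquad(\beta(\fhi),\Delta\fhi)\le0.
\end{equation}
By \eqref{st1} and \eqref{st3}, $G$ is bounded in $L^2(0,T;L^{q^*}(\Omega))$. Elliptic
regularity then gives
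\begin{equation}\label{st5}
 \|\beta(\fhi)\|_{L^2(0,T;L^{q^*}(\Omega))}+\|\fhi\|_{L^2(0,T;W^{2,q^*}(\Omega))}\le c.
\end{equation}

Now we test by $-\Delta\fhi$ and split $w=\min\{w,k\}+(w-k)^+$, where $k\ge1$. We have
$\min\{w,k\}\le k^{1-q/2}v$, and $|\nabla w|\le2k^{1-q}v|\nabla v|$ on $\{w>k\}$. Hence,
by \eqref{st2},
\begin{align*}
 \|\Delta\fhi\|^2&\le(\nabla\mu+\lambda\nabla\fhi,\nabla\fhi)-\chi(\min\{w,k\},\Delta\fhi)
   +\chi\int_{\{w>k\}}\nabla w\cdot\nabla\fhi\\
 &\le cY+ck^{1-q/2}\|\Delta\fhi\|+ck^{1-q}Y^2 .
\end{align*}
The choice $k=Y^2$ gives $\|\Delta\fhi\|\le c(Y^{1/2}+Y^{2-q})\le cY^{2/P_*}$, and so
\begin{equation}\label{st6}
 \|\fhi\|_{L^{P_*}(0,T;H^2(\Omega))}\le c.
\end{equation}

\head{Time derivatives.}
By \eqref{st2}, $w$ is bounded in $L^\infty(0,T;L^q(\Omega))\cap L^q(0,T;L^{3q}(\Omega))$.
By interpolation, it is bounded in $L^4(0,T;L^{6q/(6-q)}(\Omega))$ and in $L^{5q/3}(Q)$.
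Korn's inequality and \eqref{st1} bound $\vu$ in $L^2(0,T;L^6(\Omega))$ by a constant $c_\epsi$
depending on $\epsi$. Consequently
\[
 \|\sigma\vu\|_{L^{4/3}(0,T;L^q(\Omega))}\le c_\epsi,\qquad
 \|\sigma\vu\|_{L^Z(Q)}\le c\quad\text{if }q>6/5 .
\]
We also have $Z\le q$. Comparison in \eqref{CHw} and \eqref{Nw} therefore gives
\begin{gather}
 \label{st7}\|\fhi_t\|_{L^2(0,T;V')}\le c,\qquad
   \|\sigma_t\|_{L^{4/3}(0,T;W^{1,q'}(\Omega)')}\le c_\epsi,\\
 \label{st8}\|\sigma_t\|_{L^Z(0,T;W^{1,Z'}(\Omega)')}\le c\quad\text{if }q>6/5.
\end{gather}

\section{Passage to the limit}\label{sec:lim}

\head{Proof of Theorem~\ref{thm:main}(a).}
Fix $\epsi>0$. For integers $n\ge1$, set
\begin{equation}\label{trunc}
 \alpha_n(s):=\alpha(\min\{s^+,n\}),\qquad\sigma_{0,n}:=\min\{\sigma_0,n\}.
\end{equation}
These data satisfy \eqref{alpha2} and \eqref{hp:sigma0} uniformly in $n$.
Proposition~\ref{prop:appro} below provides corresponding weak solutions
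$(\fhi_n,\mu_n,\sigma_n,\vu_n)$ that satisfy \eqref{extra}. Thus the bounds
\eqref{st1}-\eqref{st4} and \eqref{st5}-\eqref{st7} hold uniformly in $n$. A subsequence
converges, weakly or weakly star in the corresponding spaces, to some $(\fhi,\mu,\sigma,\vu)$.
Since $q^*>3/2$, the Aubin-Lions lemma allows us to assume that
\begin{equation}\label{strong}
 \fhi_n\to\fhi\ \text{ in }\LDV,\qquad\sigma_n\to\sigma\ \text{ in }L^2(0,T;L^{3/2}(\Omega)),
\end{equation}
and that both sequences converge a.e.\ in $Q$.

Fatou's lemma, with \eqref{st4} and \eqref{st5}, gives $\sigma>0$ and $|\fhi|<1$ a.e. A sequence
that converges a.e.\ and is bounded in $L^r(Q)$, $r>1$, converges weakly to its pointwise limit.
This identifies the limits of $\beta(\fhi_n)$, $h(\sigma_n,\fhi_n)$, $b(\sigma_n,\fhi_n)$,
$\ln\sigma_n$ and $(1+\sigma_n)^{q/2}$.

We turn to the products. Since $|\fhi_n|<1$, the sequences $\fhi_n\vu_n$ and
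$\fhi_n\nabla\mu_n$ converge weakly in $L^2(Q)$ to $\fhi\vu$ and $\fhi\nabla\mu$. Next,
\[
 |\alpha_n(\sigma_n)-\alpha(\sigma)|\le|\sigma_n-\sigma|+(\sigma-n)^+,
\]
so $\alpha_n(\sigma_n)\to\alpha(\sigma)$ in $L^2(0,T;L^{3/2}(\Omega))$. The sequences $\vu_n$
and $\nabla\fhi_n$ converge weakly in $L^2(0,T;L^6(\Omega))$. Hence $\sigma_n\vu_n$,
$\alpha_n(\sigma_n)\nabla\fhi_n$ and $\sigma_n\nabla\fhi_n\cdot\bxi$, for
$\bxi\in\bV\subset L^6(\Omega)$, converge weakly in $L^1(Q)$ to the expected limits. The initial
conditions pass to the limit by \eqref{st7}.

So the limit is a weak solution. It satisfies \eqref{reg1}, \eqref{reg2} and
$\ln\sigma\in\LDV$, and \eqref{Nd} follows from \eqref{Nw} by density. Finally, both $s^{q-2}$
and $1/\alpha(s)=s^{-1}+s^{p-2}$ are bounded by $c(s^{-2}+(1+s)^{q-2})$. Thus
\[
 |\nabla\sigma^{q/2}|^2+|\bH|^2
 \le c\big(|\nabla\ln\sigma|^2+|\nabla w^{q/2}|^2+w^q|\nabla\fhi|^2\big).
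\]
The right-hand side lies in $L^1(Q)$ by Lemma~\ref{lem:hardy}. This proves \eqref{reg3} and
\eqref{reg4}.\qed

\head{Proof of Theorem~\ref{thm:main}(b).}
For $q>6/5$, every weak solution satisfies \eqref{extra}. All the bounds of
Sections~\ref{sec:energy} and~\ref{sec:entropy} that have constant $c$, including \eqref{st8},
are therefore uniform in $\epsi$. This gives the stated weak convergences. We now repeat the
previous argument. The only change concerns $\vu_\epsi$, which converges weakly just in
$L^2(Q)$. But now $q^*>2$, so the Aubin-Lions lemma gives $\sigma_\epsi\to\sigma$ strongly in
$L^2(Q)$, and $\sigma_\epsi\vu_\epsi\to\sigma\vu$ weakly in $L^1(Q)$. Finally,
$\epsi D\vu_\epsi\to0$ in $L^2(Q)$ by \eqref{st1}.\qed

\head{Proof of Corollary~\ref{cor:2d}.}
Here $G$ is bounded in $\LDV$, and $V\subset L^r(\Omega)$ for every $r<\infty$. So \eqref{ell}
gives \eqref{st5} with any finite exponent. For fixed $\epsi$, the bounds $\sigma\in\LIH$ and
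$\vu\in\LDV$ give $\sigma\vu\in L^2(0,T;L^{R'}(\Omega))$ for every $R>2$. Uniformly in $\epsi$,
$\sigma$ is bounded in $\LIH\cap\LDV\subset L^4(Q)$, and so $\sigma\vu$ is bounded in
$L^{4/3}(Q)$. The claims on $\sigma_t$ follow by comparison in \eqref{Nw}.\qed

\section{Approximation}\label{sec:appro}

When the sensitivity is bounded, the problem has a quadratic energy estimate. We can then use
a Galerkin scheme, as is done for linear cross-diffusion in \cite{GL}.

\begin{proposition}\label{prop:appro}
Let $\epsi>0$ and $n\ge1$. The problem with the data \eqref{trunc} has a weak solution with
$\sigma\in\LIH\cap\LDV$.
\end{proposition}

\begin{proof}
In this proof the constants may depend on $n$ and $\epsi$. We extend $h$ and $b$ to negative
$s$ by their values at $s=0$. For small $\nu>0$, let
\[
 \hb_\nu(r):=\min_{|z|\le1}\Big\{\hb(z)+\frac{|r-z|^2}{2\nu}\Big\},\qquad\beta_\nu:=\hb_\nu'.
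\]
This is the Yosida approximation \cite{Br}. The function $\beta_\nu$ is Lipschitz and
nondecreasing, $\beta_\nu(0)=0$, and $\beta_\nu(r)=\beta(r-\nu\beta_\nu(r))$. Moreover,
$|\beta_\nu|\le|\beta|$ on $(-1,1)$, so \eqref{MZ} holds for $\beta_\nu$ uniformly in $\nu$.

Let $V_N$ be the span of the first $N$ Neumann eigenfunctions of $-\Delta$, and let $\Pi_N$ be
the orthogonal projection onto $V_N$. Given $\fhi,\sigma\in V_N$, put
\[
 \mu:=\Pi_N\big(-\Delta\fhi+\beta_\nu(\fhi)-\lambda\fhi-\chi\sigma\big).
\]
Let $\vu\in\bV$ be the solution of \eqref{Bw}, given by Korn's inequality and the Lax-Milgram
lemma. Then \eqref{CHw} and \eqref{Nd}, with $\alpha_n$ in place of $\alpha$ and with
$\xi,\eta\in V_N$, form a system of ODEs with continuous right-hand side. It has a local
solution starting from $(\Pi_N\fhi_0,\Pi_N\sigma_{0,n})$, and the second bound in \eqref{mass}
holds for it.

We take $\xi=\mu$, $\eta=\sigma-\chi\fhi$ and $\bxi=\vu$. The transport terms cancel, and we get
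\begin{align*}
 &\ddt\calL+\|\nabla\mu\|^2+\epsi\|D\vu\|^2+\|\vu\|^2
  +\big(\nabla\sigma-\chi\alpha_n(\sigma)\nabla\fhi,\nabla\sigma-\chi\nabla\fhi\big)\\
 &\qquad=(h-\ell\fhi,\mu)+(b,\sigma-\chi\fhi),
\end{align*}
where
\[
 \calL:=\frac12\|\nabla\fhi\|^2+\io\hb_\nu(\fhi)-\frac\lambda2\|\fhi\|^2
   +\frac12\|\sigma\|^2-\chi(\sigma,\fhi).
\]
Let $\Lambda:=1+\|\fhi\|_V^2+\|\sigma\|^2$. Since $2\nu\hb_\nu(r)\ge((|r|-1)^+)^2$, we have
$\Lambda\le4\calL+c$ for small $\nu$. Since $\alpha_n$ is bounded, the last term on the
left-hand side is at least $\frac12\|\nabla\sigma\|^2-c\Lambda$. Testing the definition of $\mu$
by $\fhi-\fhi_\Omega$ and by $1$, and using \eqref{MZ}, we find
$|\mu_\Omega|\le c(\Lambda+\Lambda^{1/2}\|\nabla\mu\|)$. As $|(h-\ell\fhi)_\Omega|\le2\ell$, the
right-hand side is then at most $\frac12\|\nabla\mu\|^2+c\Lambda$. Finally, $\hb_\nu\le\hb$
implies that $\limsup_N\calL(0)\le c$, with $c$ independent of $\nu$.

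By Gr\"onwall's lemma, the solution exists on $[0,T]$. For $N$ large (depending on $\nu$), we
have bounds independent of $N$ and $\nu$ for
\[
 \fhi\in\LIV,\qquad\sigma\in\LIH\cap\LDV,\qquad\mu,\vu\in\LDV.
\]
Testing the definition of $\mu$ by $-\Delta\fhi$ gives
$\|\Delta\fhi\|\le\|\mu+\lambda\fhi+\chi\sigma\|$, so $\fhi$ is bounded in
$L^2(0,T;H^2_{\bn})$. The products $\fhi\vu$ and $\sigma\vu$ are bounded in $\LDH$ and
$L^{4/3}(0,T;H)$, respectively, and $\Pi_N$ is a contraction in $V$. Hence $\fhi_t$ is bounded
in $L^2(0,T;V')$ and $\sigma_t$ in $L^{4/3}(0,T;V')$.

We let first $N\nearrow\infty$ and then $\nu\searrow0$. Both times the Aubin-Lions lemma gives
strong convergence of $\fhi$ in $\LDV$ and of $\sigma$ in $\LDH$, which identifies the products
and the source terms. In the first limit, $\beta_\nu$ is a fixed Lipschitz function. In the
second, $\beta_\nu(\fhi_\nu)$ is bounded in $L^2(Q)$ by comparison in the equation. It equals
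$\beta(z_\nu)$, where $z_\nu:=\fhi_\nu-\nu\beta_\nu(\fhi_\nu)\to\fhi$ in $L^2(Q)$. As in
Section~\ref{sec:lim}, it follows that $|\fhi|<1$ a.e.\ and that the weak limit is $\beta(\fhi)$.

It remains to show that $\sigma\ge0$. Choose $\Phi\in C^2(\RR)$ vanishing on $[0,\infty)$, with
$\Phi''$ positive on $(-1,0)$ and zero elsewhere. As noted in the proof of
Lemma~\ref{lem:ineq}, inequality \eqref{Phi} holds for such $\Phi$ whatever the sign of
$\sigma$. We have $\Phi''\alpha_n^2=0$, and $b\,\Phi'(\sigma)\le0$ because $b(0,\cdot)\ge0$.
Thus $\io\Phi(\sigma(t))\le0$, that is, $\sigma\ge0$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Optimality of the time exponent}\label{sec:opt}

We prove Proposition~\ref{prop:opt}. The initial datum consists of many small bumps at each of
a sequence of scales. The bumps of radius $\tau^{1/2}$ must survive for a time $\tau$, and we
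show that this is incompatible with $\fhi\in L^P(0,T;H^2(\Omega))$.

\head{The initial datum.}
Since $P>P_*=2/(2-q)$, we can fix $\theta$ with
\begin{equation}\label{theta}
 \frac q2+\frac1P<\theta<1.
\end{equation}
For an integer $n\ge2$, define $\tau$ by $n^3\tau^{3/2}=\tau^q$, so that $\tau^{1/2}\le n^{-5}$.
Divide $[0,1]^3$ into $n^3$ equal cubes $K$. Let $E$ be the union of the concentric balls
$B\subset K$ of radius $\tau^{1/2}$, so that $|E|=|B|/|K|=\frac43\pi\tau^q$. Denoting by $z_K$
the mean of $z$ over $K$, we have
\[
 \int_Bz^2\le2|B|^{2/3}\|z-z_K\|_{L^6(K)}^2+2\frac{|B|}{|K|}\int_Kz^2 .
\]
We apply the scale-invariant Sobolev-Poincar\'e inequality in each cube and sum. This gives
\begin{equation}\label{trace}
 \int_Ez^2\le c\tau\|z\|_V^2\qquad\text{for all }z\in V.
\end{equation}
Now choose a sequence $n_j$, with corresponding $\tau_j$ and $E_j$, that grows so fast that
\[
 \sum_j\tau_j^{1-\theta}<\infty,\qquad\sum_{i>j}\tau_i^{q-\theta}\le\tau_j^{q-\theta},\qquad
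 M_j:=1+\sum_{i<j}\tau_i^{-\theta}\le|\ln\tau_j| .
\]
We set $\sigma_0:=1+\sum_j\tau_j^{-\theta}\mathbf 1_{E_j}$. Then $\sigma_0\in L^q(\Omega)$ and
$\io(\sigma_0-M_j)^+\le c\tau_j^{q-\theta}$.

Suppose that some weak solution has $\fhi\in L^P(0,T;H^2(\Omega))$. It satisfies \eqref{extra},
because $q\ge6/5$. From now on we omit the index $j$ and let $j\nearrow\infty$. The constants
may depend on the solution, but not on $j$.

\head{Bounds on the interval $(0,\tau)$.}
By \eqref{CH2} and \eqref{parts}, the right-hand side of \eqref{Bw} equals
\[
 \io(f(\fhi)-\Delta\fhi)\nabla\fhi\cdot\bxi=\io(\nabla\fhi\otimes\nabla\fhi):\nabla\bxi .
\]
The Gagliardo-Nirenberg inequality
$\|\nabla\fhi\|_4^2\le c\|\fhi\|_\infty\|\fhi\|_{H^2}$ then gives
$\|\vu\|_V\le c\|\fhi\|_{H^2}$. By H\"older's inequality in time,
\begin{equation}\label{o1}
 \int_0^\tau\big(\|\Delta\fhi\|^2+\|\vu\|_V^2\big)\le c\tau^{1-2/P}.
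\end{equation}

Next, let $\Phi$ vanish on $[0,M]$, and let $\Phi''$ be the tent function of integral $1$
supported in $[M,2M]$. Then $(s-2M)^+\le\Phi(s)\le(s-M)^+$ and $\Phi''\alpha^2\le8M$. Since
$q-\theta<1$, inequality \eqref{Phi} gives, for a.e.\ $t<\tau$,
\begin{equation}\label{o2}
 \io(\sigma(t)-2M)^+\le c\tau^{q-\theta}+cM\tau\le c\tau^{q-\theta}.
\end{equation}

We have $\fhi_\Omega\equiv0$. Let $\psi\in H^2_{\bn}$ solve $-\Delta\psi=\fhi$ with
$\psi_\Omega=0$, and take $\xi=\psi$ in \eqref{CHw}. Since
$(\mu,\fhi)\ge\|\nabla\fhi\|^2-\chi(\sigma,\fhi)$, estimate \eqref{o2} yields
\[
 \frac12\ddt\|\nabla\psi\|^2+\|\nabla\fhi\|^2
 \le\|\vu\|\|\nabla\psi\|+cM\|\fhi\|+c\tau^{q-\theta}.
\]
By $\|\fhi\|^2\le\|\nabla\psi\|\|\nabla\fhi\|$ and Young's inequality, the right-hand side is at
most
\[
 \tau^{-1}\|\nabla\psi\|^2+\tfrac12\|\nabla\fhi\|^2
 +c\big(\tau\|\vu\|^2+M^2\tau^{1/2}+\tau^{q-\theta}\big).
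\]
We apply Gr\"onwall's lemma on $(0,\tau)$, with $\psi(0)=0$. Using \eqref{o1}, \eqref{theta} and
$q<3/2$, we obtain
\begin{equation}\label{o3}
 \int_0^\tau\|\nabla\fhi\|^2\le c\big(\tau^{2-2/P}+M^2\tau^{3/2}+\tau^{1+q-\theta}\big)=o(\tau^q).
\end{equation}

\head{The bumps disappear.}
Let $A:=E\times(0,\tau)$, so that $|A|=\frac43\pi\tau^{1+q}$, and let $\varrho:=\tau^\theta w$.
By \eqref{trace} and \eqref{o3}, $\int_A\fhi^2=o(|A|)$. By \eqref{point}, \eqref{trace},
\eqref{o1} and \eqref{theta},
\[
 \int_A\varrho^2(1-\fhi)^2\le c\tau^{2\theta}\int_A\big(1+\mu^2+|\Delta\fhi|^2\big)
 \le c\tau^{2\theta+1-2/P}=o(|A|).
\]
Hence $|A\cap\{\varrho>\delta\}|=o(|A|)$ for every fixed $\delta\in(0,1)$. Also,
$\int_A\varrho\le c|A|$ by \eqref{o2}.

Choose $\zeta\in C_c^\infty(E)$ with $0\le\zeta\le1$ and $|\nabla\zeta|\le c\tau^{-1/2}$, equal
to $1$ on the concentric balls of half the radius. Since
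$\ln\varrho\le\varrho+\mathbf 1_{\{\varrho\le\delta\}}\ln\delta$, we get
\[
 \limsup_{j\to\infty}\frac1{|A|}\int_A\zeta^2\ln\varrho\le c+\frac18\ln\delta .
\]
As $\delta$ is arbitrary,
\begin{equation}\label{o4}
 \frac1{|A|}\int_A\zeta^2\ln\varrho\to-\infty.
\end{equation}

\head{The bumps survive.}
We use Moser's logarithmic estimate \cite{Mo2}. With the notation of the proof of
Lemma~\ref{lem:ineq}, we test $\sigma^\delta_t-\Delta\sigma^\delta=g^\delta$ by
$\zeta^2/(1+\sigma^\delta)$, apply Young's inequality, and let $\delta\searrow0$. We get
\[
 \io\zeta^2\ln\frac{w(t)}{1+\sigma_0}
 \ge\itt\!\!\io\Big(\frac12\zeta^2|\nabla\ln w|^2-2|\nabla\zeta|^2+\frac{\zeta^2g}w\Big).
\]
By \eqref{parts},
\[
 \io\frac{\zeta^2g}w=-\io\zeta^2\vu\cdot\nabla\ln w
  +\chi\io\frac{\alpha(\sigma)}w\nabla\fhi\cdot\big(2\zeta\nabla\zeta-\zeta^2\nabla\ln w\big).
\]
We have $\alpha(\sigma)\le w$, and $\sigma_0\ge\tau^{-\theta}$ on $E$. Young's inequality,
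together with \eqref{trace}, \eqref{o1} and \eqref{o3}, therefore gives, for $t<\tau$,
\[
 \io\zeta^2\ln\varrho(t)
 \ge-c\int_0^\tau\big(\|\nabla\zeta\|^2+\|\zeta\vu\|^2+\|\nabla\fhi\|^2\big)\ge-c\tau^q .
\]
Integrating over $(0,\tau)$, we find $\int_A\zeta^2\ln\varrho\ge-c|A|$. This contradicts
\eqref{o4} and proves Proposition~\ref{prop:opt}.\qed

\end{document}
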